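# The exact Segal dimensions of the higher Segal and Waldhausen constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all higher Segal conditions satisfied by the $k$-dimensional Segal construction of an additive category and by the $k$-dimensional Waldhausen construction of an exact category. For the Segal construction, Poguntke's bound $2k-1$ drops to $k+2$ when $k\ge3$ and idempotents split. The Waldhausen construction is always $2k$-Segal for $k\le 2$. For $k\ge3$ it is $2k$-Segal if and only if the category is weakly idempotent complete.

## 1. Introduction

Throughout, $k\ge1$, categories are small, and limits of categories are homotopy limits (pseudo-limits). For a simplicial category $X$, let $\ell(X)$ and $u(X)$ be the least $d$ for which $X$ is lower, respectively upper, $d$-Segal. A lower or upper $d$-Segal object is fully $(d+1)$-Segal, meaning both lower and upper [P, Prop. 2.10]. So the pair $(\ell,u)$ records every higher Segal condition that $X$ satisfies.

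### Previous results

The classical constructions $S_\oplus^{\langle1\rangle}$ and $S^{\langle 1\rangle}$ are lower $1$-Segal [S] and fully $2$-Segal [DK], respectively. For general $k$, Poguntke [P, Thms. 3.3, 5.6, 5.7] proved:

* $S_\oplus^{\langle k\rangle}(\mathcal D)$ is lower $(2k-1)$-Segal if $\mathcal D$ is pointed, finitely cocomplete, and has finite products.
* $S^{\langle k\rangle}(\mathcal E)$ is fully $2k$-Segal if $\mathcal E$ is abelian, or more generally *stringent*.
* $S^{\langle 2\rangle}(\mathcal E)$ is upper $3$-Segal if $\mathcal E$ is abelian.

Stringency requires every morphism with a kernel and a cokernel to be admissible. It already fails for finitely generated free abelian groups.

Dyckerhoff, Jasso and Walde [DJW] subsequently treated the analogous construction for stable $\infty$-categories. Walde [W] gave the cubical description of the Segal conditions that we use. Exact Segal degrees have been computed for families of partial groups [HL] and for the simplicial sets $\Delta^k/\partial\Delta^k$ (see [H]).

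### New results

**Theorem A.** *Let $\mathcal D$ be a pointed category with finite products.*

1. *$S_\oplus^{\langle k\rangle}(\mathcal D)$ is lower $(2k-1)$-Segal. If idempotents split in $\mathcal D$, it is also fully $(k+2)$-Segal.*
2. *If $\mathcal D$ is additive and nonzero, then*
$$(\ell,u)=\begin{cases}(k+2,\ k+2)&\text{if $k\ge3$ and idempotents split,}\\ (2k-1,\ 2k)&\text{otherwise.}\end{cases}$$

Idempotents split in any finitely cocomplete category. The bound $k+2$ therefore holds under Poguntke's own hypotheses.

An exact category is *weakly idempotent complete* (WIC) if every split epimorphism has a kernel. We call an exact category *abelian* if it is an abelian category with its standard exact structure.

**Theorem B.** *For a nonzero exact category $\mathcal E$, the Segal dimensions of $S^{\langle k\rangle}(\mathcal E)$ are as follows.*

| $k$ | $\mathcal E$ | $(\ell,u)$ |
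|---|---|---|
| $1$ | arbitrary | $(2,2)$ |
| $2$ | abelian | $(4,3)$ |
| $2$ | not abelian | $(4,4)$ |
| $\ge3$ | WIC | $(2k,2k)$ |
| $3$ | not WIC | $(7,8)$ |
| $\ge4$ | not WIC | $(2k+3,2k+4)$ |

In particular, the $2k$-Segal property holds for finitely generated projective modules over any ring and for vector bundles on any scheme. Theorem 5.4 also covers non-additive categories, including the stringent ones.

**A correction.** Example 5.8 of [P] asserts that $S^{\langle2\rangle}(\mathcal E)$ is not $4$-Segal for non-stringent exact $\mathcal E$, contrary to Theorem B. The example is erroneous. Its non-admissible map $f$ already occurs in the sequence indexed by $\{0,3,4\}$, inside the face $\{0,1,3,4\}$. So the data given there do not define an object in the target of the Segal map.

**Attribution.** The idea of relating these constructions to totalizations is announced in Poguntke's expanded manuscript [P′], of which only the opening page was available to me. I claim no priority for that method, and Sections 4 and 5 may overlap with that manuscript. To my knowledge, the bound $k+2$ and the two classifications are new, including the characterization of weak idempotent completeness and the last two rows of the table.

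## 2. Higher Segal conditions

Let $X$ be a contravariant diagram on a finite poset. For a down-closed subset $K$, write $X(K)=\lim_{I\in K}X_I$. Then
$$X(K\cup L)\simeq X(K)\times_{X(K\cap L)}X(L).\tag{2.1}$$

We use two standard facts about a cube, viewed as a map $Q'\to Q''$ between opposite facets.

* **(C1)** If $Q''$ is cartesian, then the cube is cartesian if and only if $Q'$ is.
* **(C2)** If $Q'\to Q''$ is an equivalence, then the cube is cartesian.

A subset $I\subseteq[n]$ is *even* (*odd*) if every $j\notin I$ has an even (odd) number of elements of $I$ above it. Let $K$ consist of the nonempty subsets of even (odd) sets of size $d+1$. A simplicial object $X$ is *lower* (*upper*) *$d$-Segal* if $X_n\to X(K)$ is an equivalence for all $n\ge d$.

A proper subset $G$ of a finite linear order $M$ is *gapped* if it contains no two adjacent elements. Let $\Delta(M)$ be the poset of nonempty subsets of $M$, and put
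$$\Lambda(M,G)=\{I\in\Delta(M): G\not\subseteq I\}.$$
We say that $X$ *fills* $(M,G)$ if $X_M\to X(\Lambda(M,G))$ is an equivalence. Equivalently, the cube $J\mapsto X_{M\setminus J}$, for $J\subseteq G$, is cartesian.

The following is Walde's theorem [W, §7.2] combined with the path space criterion [P, Prop. 2.7]. See [HL, §3] and [H, §2] for this formulation.

**Criterion 2.1.** *Let $s\ge1$. Each condition below holds if and only if $X$ fills $([n],G)$ for all $n$ and all gapped $G$ of size $s+1$ that satisfy the stated restriction.*

| Condition | Restriction |
|---|---|
| lower $(2s-1)$-Segal | none |
| lower $2s$-Segal | $0\notin G$ |
| upper $2s$-Segal | $n\notin G$ |
| upper $(2s+1)$-Segal | $0,n\notin G$ |

By (C1) and induction, "size $s+1$" can be replaced by "size at least $s+1$".

For negative results we use the case $n=d+1$ of the definition. There the lower $d$-Segal condition says that $X$ fills $([n],\{i\equiv n \bmod 2\})$. The upper condition says that $X$ fills $([n],\{i\not\equiv n\bmod 2\})$.

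## 3. The Segal construction

Let $\mathcal D$ be pointed with finite products. For a finite pointed set $T$, let $\Gamma(T)$ be the category of $\mathcal D$-valued presheaves $F$ on the pointed subsets of $T$ for which every map
$$F(U)\to\prod_{t\in U\setminus *}F(\{*,t\})$$
is invertible. Thus $\Gamma(T)\simeq\mathcal D^{T\setminus *}$. A pointed map $\rho$ acts by $(\rho_*F)(U)=F(\rho^{-1}(U\setminus *)\cup *)$, that is, by products over fibres. The functor $\Gamma$ takes wedges to products.

By definition $S_\oplus^{\langle k\rangle}(\mathcal D)_n=\Gamma(S^k_n)$, where $S^k=\Delta^k/\partial\Delta^k$. The non-base elements of $S^k_n$ are the monotone surjections $\alpha:[n]\to[k]$. Such an $\alpha$ is specified by its $k$ *jumps*, the edges $\{i-1,i\}$ with $\alpha(i-1)<\alpha(i)$. Any $k$ of the $n$ edges can be the jumps.

Let $G\subset[n]$ be gapped, and let $t_g$ be the number of jumps of $\alpha$ containing $g$. Say that $\alpha$ *covers* $G$ if $t_g\ge1$ for all $g\in G$. Put
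$$m(\alpha)=\#\{g\in G\setminus\{0,n\}:t_g=1\}.$$
Finally, let $Q_m$ be the $m$-cube
$$J\longmapsto\Gamma\big((\{0,1\}^{\{1,\dots,m\}\setminus J})_+\big),\qquad J\subseteq\{1,\dots,m\},$$
with maps induced by the projections.

**Lemma 3.1.** *$S_\oplus^{\langle k\rangle}(\mathcal D)$ fills $([n],G)$ if and only if $Q_{m(\alpha)}$ is cartesian for every $\alpha$ covering $G$.*

*Proof.* Sort the monotone surjections $[n]\setminus J\to[k]$, for $J\subseteq G$, by their restriction $\tau$ to $[n]\setminus G$. Each map in the cube $J\mapsto S^k_{[n]\setminus J}$ preserves $\tau$ or sends the element to the base point. So this cube is a wedge of cubes indexed by $\tau$, and its image under $\Gamma$ is a product of cubes. All categories involved are pointed, so each factor is a retract of the product. Hence the product is cartesian if and only if every factor is.

Every $\tau$ that occurs is the restriction of a surjection $\alpha$ on $[n]$, and the numbers $t_g$ depend only on $\tau$. Since $G$ is gapped, surjective extensions of $\tau$ are described independently at each $g\in G$. There are three cases.

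* (i) If $t_g=0$, the value at $g$ is forced, and deleting $g$ preserves surjectivity.
* (ii) If $t_g=1$ and $g\ne0,n$, there are two possible values, and deleting $g$ preserves surjectivity.
* (iii) Otherwise the value is forced, and there is no surjective extension omitting $g$.

If (i) occurs, the factor is cartesian by (C2). Otherwise $\alpha$ covers $G$. For $g$ of type (iii), the facet $g\in J$ is constant at the terminal category. By (C1) we may then pass to the facet $g\notin J$. After doing so for all such $g$, the cube that remains is $Q_{m(\alpha)}$. ∎

**Lemma 3.2.**

1. *If idempotents split in $\mathcal D$, then $Q_m$ is cartesian for $m\ge3$.*
2. *If $\mathcal D$ is additive and nonzero, then $Q_1$ and $Q_2$ are not cartesian.*
3. *If $\mathcal D$ is additive and some idempotent does not split, then no $Q_m$ with $m\ge2$ is cartesian.*

*Proof.* Let $U\subseteq\{1,\dots,m\}$. A decomposition $Z\cong\prod_{v\in\{0,1\}^U}Z_v$ gives idempotents $p_i^\epsilon$ on $Z$, for $i\in U$ and $\epsilon\in\{0,1\}$. Here $p_i^\epsilon$ is the identity on the factors with $v_i=\epsilon$ and zero on the others. Call a family $(p_i^\epsilon)$ that arises in this way a *$U$-splitting*. Let $\mathrm{Sp}(U)$ be the category of objects with a $U$-splitting, where morphisms must commute with all $p_i^\epsilon$.

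Taking global sections defines a functor $\Gamma((\{0,1\}^U)_+)\to\mathrm{Sp}(U)$, natural in $U$. It is essentially surjective by definition. It is fully faithful because a map commuting with all the projectors $\prod_i p_i^{v_i}$ is a product of unique maps $Z_v\to Z'_v$.

Let $m\ge2$. In $\lim_{U\subsetneq\{1,\dots,m\}}\mathrm{Sp}(U)$, transport all the structure to the object at $U=\emptyset$. This identifies the limit with the category of objects $Z$ carrying a family $(p_i^\epsilon)_{1\le i\le m}$ whose restriction to every proper $U$ is a splitting. Thus $Q_m$ is cartesian if and only if every such family is itself a splitting.

(1) Since $m\ge3$, any two of the idempotents belong to a common splitting, so they commute. Write $Z=\prod_v Z_v$ using the indices $1,\dots,m-1$. Then $p_m^\epsilon=\prod_v q_v^\epsilon$ for idempotents $q_v^\epsilon$ on $Z_v$ with $q_v^0q_v^1=q_v^1q_v^0=0$.

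Split $q_v^\epsilon$, with retraction $r_v^\epsilon:Z_v\to Z_{v\epsilon}$. Then $\prod_v r_v^\epsilon$ is the retraction of a splitting of the idempotent $p_m^\epsilon$. The pair $(p_m^0,p_m^1)$ comes from a product decomposition, and images of split idempotents are unique. Hence
$$\prod_v(r_v^0,r_v^1):\ \prod_v Z_v\longrightarrow\prod_v(Z_{v0}\times Z_{v1})$$
is invertible. Each $(r_v^0,r_v^1)$ is a retract of this map, so it is invertible too. The decomposition $Z\cong\prod_{v,\epsilon}Z_{v\epsilon}$ induces the given family.

(2) Take $Y\ne0$. The objects $(Y,0)$ and $(0,Y)$ are not isomorphic but have isomorphic products, so $Q_1$ is not cartesian. On $Y\oplus Y$, the conjugate idempotents $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ each define a splitting together with their complements. They do not commute, so $Q_2$ is not cartesian.

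(3) In the idempotent completion, write $Y=P\oplus P'$ with $Y\in\mathcal D$ and $P$ not isomorphic to an object of $\mathcal D$. For $v\in\{0,1\}^m$, let $Z_v=P$ if $\sum v_i$ is even and $Z_v=P'$ otherwise. Summing over any one coordinate gives $Y$. So $Z=\bigoplus Z_v$ lies in $\mathcal D$, and the restriction of its projectors to any proper $U$ is a splitting in $\mathcal D$. The whole family is not. ∎

*Proof of Theorem A.* (1) A jump contains at most one element of a gapped set $G$. So no $\alpha$ covers $G$ when $|G|=k+1$. Lemma 3.1 and Criterion 2.1 give the lower $(2k-1)$-Segal property.

More precisely, if $\alpha$ covers $G$, then
$$k\ \ge\ \sum_{g\in G}t_g\ =\ 2|G|-|G\cap\{0,n\}|-m(\alpha).$$
Each $G$ occurring in Criterion 2.1 for a $d$-Segal condition satisfies $2|G|-|G\cap\{0,n\}|\ge d+1$. Hence $m(\alpha)\ge d+1-k$. For $d=k+2$ we get $m(\alpha)\ge3$, and Lemma 3.2(1) applies.

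(2) Suppose that $k\le2$ or that some idempotent does not split. Take $n=2k$ and $G=\{1,3,\dots,2k-1\}$, and let $\alpha$ have one jump at each element of $G$. Then $m(\alpha)=k$, and $Q_k$ is not cartesian. So the upper $(2k-1)$-Segal condition fails, and $(\ell,u)=(2k-1,2k)$.

Now suppose that $k\ge3$ and idempotents split. Take $n=k+2\ge5$, and let $G$ be either parity class in $[n]$. Every edge contains exactly one element of $G$, and $G$ has two distinct elements other than $0,n$. Choose one edge at each of these two elements, and let the other $k$ edges be the jumps of $\alpha$. Then $\alpha$ covers $G$ and $m(\alpha)=2$. So both $(k+1)$-Segal conditions fail. ∎

## 4. Codiagonals of multisimplicial 2-Segal objects

For a finite linear order $M$, let $\Theta_M$ be the poset of tuples $\mathbf I=(I_1,\dots,I_k)$ of nonempty subsets of $M$ with $\max I_j\le\min I_{j+1}$. The order is componentwise inclusion. For a $k$-fold simplicial object $X$, the objects $X(\Theta_{[n]})$ are the terms of its homotopy codiagonal, or totalization, in the sense of Artin and Mazur.

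**Proposition 4.1.** *Let $X$ be a $k$-fold simplicial object in an $\infty$-category with finite limits, lower $2$-Segal in each variable. Let $G=\{g_0<\dots<g_k\}\subset[n]$ be gapped with $0\notin G$. Put*
$$\Theta^G=\{\mathbf I\in\Theta_{[n]}:G\not\subseteq I_1\cup\dots\cup I_k\}.$$
*Then $X(\Theta_{[n]})\to X(\Theta^G)$ is an equivalence.*

*Proof.* For $\mathbf I\notin\Theta^G$, put $m_0=0$ and $m_j=\max I_j$. Define the *pivot* of $\mathbf I$ to be the least $j\ge1$ with $m_j\ge g_j$. It exists because $m_k\ge g_k$. For the pivot $j$ we have
$$m_{j-1}<g_{j-1}<g_j\le m_j.$$
Therefore $g_{j-1},g_j\in I_j$.

Group the tuples outside $\Theta^G$ into classes, according to their pivot $j$ and their sets $I_l$ for $l\ne j$. For a given class, put
$$M=[m_{j-1},\,\min I_{j+1}],\qquad G'=\{g_{j-1},g_j\}\cup\Big(G\setminus\bigcup_{l\ne j}I_l\Big),$$
where $\min I_{k+1}$ means $n$. The class consists exactly of the tuples with $G'\subseteq I_j\subseteq M$. The set $G'$ is gapped in $M$, has at least two elements, and does not contain $\min M$. So $X$ fills $(M,G')$ in its $j$-th variable.

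Adjoin the classes to $\Theta^G$ one at a time, by decreasing pivot, and for equal pivots by increasing $\sum_{l\ne j}|I_l|$. Let $K$ be the down-closed set reached just before the given class. Let $R=N\times\Delta(M)$ be the down-closed set generated by the class, where $N=\prod_{l\ne j}\Delta(I_l)$.

Shrinking a tuple either moves it into $\Theta^G$ or weakly increases its pivot. So every element of $R$ outside the class lies in $K$. Writing $\partial N$ for $N$ without its top element, we obtain
$$K\cap R=(\partial N\times\Delta(M))\cup(N\times\Lambda(M,G')).$$

For $N'=N$ and $N'=\partial N$, the map $X(N'\times\Delta(M))\to X(N'\times\Lambda(M,G'))$ is a limit of equivalences. By (2.1), both $X(R)$ and $X(K\cap R)$ therefore map by equivalences to $X(N\times\Lambda(M,G'))$. So $X(R)\to X(K\cap R)$ is an equivalence. By (2.1) again, so is $X(K\cup R)\to X(K)$. Since $K\cup R$ is exactly $K$ together with the class, induction finishes the proof. ∎

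## 5. The Waldhausen construction: the bound $2k$

In this section $\mathcal E$ is proto-exact [DK, §2.4]; for instance, it may be any exact category. Admissible monomorphisms and epimorphisms are called *inflations* and *deflations*. We use *Noether's lemma* and its dual: for inflations $A\to B\to C$, the sequence $B/A\to C/A\to C/B$ is short exact.

A sequence $A_r\to\dots\to A_0$ is *exact* if it is spliced from short exact sequences $Z_i\to A_i\to Z_{i-1}$ with $Z_r=Z_{-1}=0$. The category $S^{\langle k\rangle}_n(\mathcal E)$ consists of the functors $A:\mathrm{Fun}([k],[n])\to\mathcal E$ that vanish on non-injective maps and for which
$$A(d_{k+1}\gamma)\to A(d_k\gamma)\to\dots\to A(d_0\gamma)$$
is exact for every monotone $\gamma:[k+1]\to[n]$.

We say that $\mathcal E$ satisfies *Heller's conditions* if the following statements and their duals hold.

* **(H1)** If $g$ and $gf$ are inflations, then so is $f$.
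* **(H2)** If a map of short exact sequences is termwise an inflation, then its cokernel is short exact.

WIC exact categories satisfy these conditions [B, Prop. 7.6, Cor. 3.6]. So do stringent categories [P, Rem. 4.6, Prop. 4.7].

### An auxiliary construction

Let $\Pi_M=\mathrm{Fun}([2k-1],M)$. We write its elements as
$$x=(a_1,b_1|\dots|a_k,b_k),\qquad a_1\le b_1\le a_2\le\dots\le b_k.$$
Let $W_M(\mathcal E)$ be the category of functors $B:\Pi_M\to\mathcal E$ with two properties. First, $B(x)=0$ whenever some $a_j=b_j$. Second, in each block and for all $a\le b\le c$ that fit there, the sequence
$$B(\cdots|a,b|\cdots)\to B(\cdots|a,c|\cdots)\to B(\cdots|b,c|\cdots)\tag{5.1}$$
is short exact. This defines a simplicial category $W(\mathcal E)$.

**Proposition 5.1.** *If $\mathcal E$ is exact or satisfies Heller's conditions, then $W(\mathcal E)$ is fully $2k$-Segal.*

*Proof.* Let $X$ be the $k$-fold iterated $S$-construction. Thus $X_{\mathbf I}$ consists of the functors on $R_{\mathbf I}=\prod_j\mathrm{Fun}([1],I_j)$ that satisfy the two conditions above in every variable.

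*Step 1: $X$ is lower $2$-Segal in each variable.* Fix the other $k-1$ variables. Let $\mathcal F$ be the category of diagrams in those variables that satisfy the conditions. Call a map in $\mathcal F$ *good* if it is pointwise an inflation and its cokernel lies in $\mathcal F$.

Good maps are closed under composition. Under (H2), every pointwise inflation is good. In the exact case, Noether's lemma exhibits the cokernel of a composite as a pointwise extension of two objects of $\mathcal F$. Its sequences (5.1) are complexes, so they are short exact by the $3\times3$ lemma [B, Cor. 3.6].

In the remaining variable, the category of $(n+1)$-simplices is therefore equivalent to the category of chains of good maps $F_{01}\to\dots\to F_{0,n+1}$. The inverse is $F_{ab}=F_{0b}/F_{0a}$, by Noether's lemma. So the left path space is lower $1$-Segal. This is equivalent to the lower $2$-Segal condition [P, Prop. 2.7].

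*Step 2: restriction $W_M(\mathcal E)\to X(\Theta_M)$ is an equivalence.* We may take $M=[n]$. Each $x\in\Pi_M$ lies in a least $R_{\mathbf I}$ with $\mathbf I\in\Theta_M$, given by $I_j=\{a_j,b_j\}$. By transporting values from these least tuples, we may replace any object of $X(\Theta_M)$ by a strictly compatible family of functors on the $R_{\mathbf I}$.

Call an arrow of $\Pi_M$ a *step* if it raises one coordinate by one. Any $x<y$ is a composite of steps: begin by raising the last coordinate in which they differ. Two distinct steps $x\to x'$ and $x\to x''$ form a square of steps with the join $x'\vee x''$. By induction on length, these squares relate any two chains of steps with the same ends. So the steps and these squares present the category $\Pi_M$.

Each such step or square, with initial vertex $x$ and final vertex $y$, satisfies $b_j(y)\le a_{j+1}(x)$ for all $j$. Indeed, a step out of $x$ can raise $b_j$ only if $b_j(x)<a_{j+1}(x)$. Hence it lies in some $R_{\mathbf I}$ with $\mathbf I\in\Theta_M$.

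A compatible family thus determines a unique functor on $\Pi_M$. This functor restricts to the given one on each $R_{\mathbf I}$. To see this, enlarge the $I_j$ to intervals, after which every arrow of $R_{\mathbf I}$ is a composite of steps within $R_{\mathbf I}$. Natural transformations glue in the same way. Finally, each vanishing or exactness condition involves only one $R_{\mathbf I}$.

*Step 3.* By Step 2, the diagram $M\mapsto W_M(\mathcal E)$ on $\Delta([n])$ is the right Kan extension of $X$ along $\mathbf I\mapsto\bigcup I_j$. So its limit over $\Lambda([n],G)$ is $X(\Theta^G)$. Proposition 4.1 and Criterion 2.1 show that $W(\mathcal E)$ is lower $2k$-Segal. Reversing the orders and replacing $\mathcal E$ by $\mathcal E^{\mathrm{op}}$ gives the upper condition. ∎

### Comparison with $S^{\langle k\rangle}$

**Lemma 5.2.** *Under Heller's conditions, the cokernel of a termwise inflation $A_\bullet\to A'_\bullet$ of exact sequences is exact.*

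*Proof.* There are induced maps $Z_i\to Z'_i$ on kernels. The composite $Z_i\to Z'_i\to A'_i$ equals the inflation $Z_i\to A_i\to A'_i$. By (H1), $Z_i\to Z_i'$ is an inflation. By (H2), the sequences $Z'_i/Z_i\to A'_i/A_i\to Z'_{i-1}/Z_{i-1}$ are short exact. Splicing them gives the result. ∎

**Proposition 5.3.** *The formula*
$$A(\beta_0,\dots,\beta_k)=B(\beta_0,\beta_1|\beta_1,\beta_2|\dots|\beta_{k-1},\beta_k)$$
*defines a simplicial functor $W(\mathcal E)\to S^{\langle k\rangle}(\mathcal E)$. It is a levelwise equivalence if $k\le2$ or if $\mathcal E$ satisfies Heller's conditions.*

*Proof.* For $1\le p\le k$, consider weakly increasing sequences divided into one block of length $p+1$ followed by $k-p$ blocks of length two. Let $W^p$ consist of the diagrams on such sequences that vanish when a block has a repeated entry and are exact in each block. Thus $W^1=W$ and $W^k=S^{\langle k\rangle}$.

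For $p<k$, define $W^p\to W^{p+1}$ by
$$A(\beta,c)=B(\beta|\beta_p,c),\qquad\beta=(\beta_0,\dots,\beta_p).$$
Here and below the later blocks are suppressed.

Only exactness in the first block needs checking. Let $\delta=(\beta,c)$ and $\gamma=(\delta,d)$. The sequence of $A$ at $\gamma$ is the splice of the short exact sequence
$$B(\beta|\beta_p,c)\to B(\beta|\beta_p,d)\to B(\beta|c,d)$$
with the exact sequence
$$B(d_{p+1}\delta|c,d)\to\dots\to B(d_0\delta|c,d).\tag{5.2}$$
So it is exact.

Conversely, given $A\in W^{p+1}$, put
$$B(\beta|c,d)=\operatorname{coker}\big(A(\beta,c)\to A(\beta,d)\big),$$
as in Poguntke's hyperplane lemma [P, Prop. 5.11]. The map is an inflation, being the first map in the sequence of $(\beta,c,d)$. The vanishing conditions for $B$ are clear, and exactness in the block $(c,d)$ is Noether's lemma.

Assume Heller's conditions. Exactness in the later blocks follows from (H2). For the first block, let $\delta=(\delta_0,\dots,\delta_{p+1})$ with $\delta_{p+1}\le c\le d$. The map from the sequence of $A$ at $(\delta,c)$ to that at $(\delta,d)$ is termwise an inflation, and it is the identity on the first term $A(\delta)$. By Lemma 5.2 its cokernel is exact. After dropping the initial zero, this cokernel is (5.2).

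If instead $k=2$, there are no later blocks. Exactness of $A$ gives a natural isomorphism
$$B(a,b|c,d)\cong\ker\big(A(a,c,d)\to A(b,c,d)\big).$$
The maps on the right are deflations. So exactness in the first block follows from the dual of Noether's lemma.

The two constructions are mutually inverse, by $A(\beta,\beta_p)=0$ and (5.1). ∎

Propositions 5.1 and 5.3 give the following.

**Theorem 5.4.** *$S^{\langle k\rangle}(\mathcal E)$ is fully $2k$-Segal for every proto-exact category satisfying Heller's conditions, and in particular for every WIC exact category. For $k\le2$ it is fully $2k$-Segal for every exact category.*

## 6. Sharpness of the bound $2k$

From now on $\mathcal E$ is a nonzero exact category. For $x\in\Pi_{[n]}$ put
$$\operatorname{Box}(x)=\{e\in\mathbb Z^k:a_j<e_j\le b_j\text{ for all }j\}.$$
Given an object $Y$ and $1\le e_1<\dots<e_k\le n$, define
$$Y[e](x)=\begin{cases}Y&\text{if }e\in\operatorname{Box}(x),\\0&\text{otherwise,}\end{cases}$$
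with identity maps between the copies of $Y$. The support is order-convex, so this is a functor. It lies in $W_n(\mathcal E)$ because $(a,c]=(a,b]\sqcup(b,c]$. We also write $Y[e]$ for its image in $S_n^{\langle k\rangle}(\mathcal E)$.

In this section, fix $Y\neq0$.

**Proposition 6.1.** *$S^{\langle k\rangle}(\mathcal E)$ is not lower $(2k-1)$-Segal.*

*Proof.* Take $n=2k$ and $G=\{0,2,\dots,2k\}$. Regard $G$ also as an element of $\mathrm{Fun}([k],[n])$. It is the least element of the support of $A=Y[2,4,\dots,2k]$. It is the greatest element of the support of $A'=Y[1,3,\dots,2k-1]$.

So the identity at $G$, with zero elsewhere, is a nonzero natural transformation $A\to A'$. It vanishes on every face not containing $G$. Hence the Segal functor is not faithful. ∎

Poguntke indicates the next result in [P]: for $k=2$ after Example 5.8, and for other $k$ in Remark 5.10, where he gives an example for $k=3$. Our construction for $k\ge3$ generalizes that example.

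**Proposition 6.2.** *Suppose that $k\le2$ or that $\mathcal E$ is WIC. Then $S^{\langle k\rangle}(\mathcal E)$ is upper $(2k-1)$-Segal if and only if $k=2$ and $\mathcal E$ is abelian.*

*Proof.* The "if" direction is [P, Thm. 5.7]. For the converse, take $n=2k$ and $G=\{1,3,\dots,2k-1\}$, and suppose that $([n],G)$ is filled.

*Case $k=1$.* The objects $Y[1]$ and $Y[2]$ are not isomorphic but agree on $\{0,2\}$. This is a contradiction.

*Case $k=2$.* Let $f:U\to V$ be any morphism. On the faces $\{0,1,2,4\}$ and $\{0,2,3,4\}$, place the four-term exact sequences
$$0\to U\xrightarrow{(1,f)}U\oplus V\xrightarrow{(-f,1)}V\qquad\text{and}\qquad U\xrightarrow{(1,0)}U\oplus V\xrightarrow{(0,1)}V\to0.$$
They agree at $A(0,2,4)=U\oplus V$.

In a filler, $A(0,1,4)\to A(0,3,4)$ is $f$. This is the middle map of the exact sequence of $(0,1,3,4)$. So every morphism is a deflation followed by an inflation. It follows that all kernels and cokernels exist, coimages equal images, and all monomorphisms are inflations. Thus $\mathcal E$ is abelian.

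*Case $k\ge3$.* By Proposition 5.3 we may work in $W(\mathcal E)$. Let $V$ be the abelian group generated by $v_1,\dots,v_k$ with the single relation $\sum v_j=0$. Any $k-1$ of the $v_j$ form a basis. Define
$$F^j_t=\begin{cases}0&t\le2j-2,\\ \mathbb Zv_j&t=2j-1,\\V&t\ge2j,\end{cases}\qquad N(x)=\bigcap_jF^j_{b_j},\qquad C(x)=\frac{N(x)}{\sum_j (N(x)\cap F^j_{a_j})}.$$
Then $C$ is a functor from $\Pi_{[2k]}$ to abelian groups.

Let $e^l$ be obtained from $(2,4,\dots,2k)$ by lowering the $l$-th entry by one. On the face $M_i=[2k]\setminus\{2i-1\}$, every $F^j_t$ is spanned by part of the basis $\{v_l\}_{l\ne i}$, and it contains $v_l$ exactly when $t\ge e^l_j$. Hence
$$C|_{M_i}\cong\bigoplus_{l\ne i}\mathbb Z[e^l]\big|_{M_i}.$$
These restrictions take values in finitely generated free abelian groups. Tensoring them with $Y$ gives a compatible family of objects of the categories $W_{M_i}(\mathcal E)$. Let $B\in W_{2k}(\mathcal E)$ be a filler.

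In block $j$, abbreviate
$$s=(2j-2,\,2j-1),\qquad w=(2j-2,\,2j),\qquad q=(2j-1,\,2j).$$
Then $s\to w\to q$ gives a short exact sequence in each block. A word with $w$ in position $i$ lies on $M_i$. The box of a word contains $e^l$ exactly when position $l$ is $s$ or $w$ and every other position is $q$ or $w$. Since $k\ge3$, we can read off
$$B(q\cdots q\,w)=0,\qquad B(s\,w\cdots w\,s)=0,\qquad B(w\,q\cdots q\,s)\cong Y.$$

The object $B(q\cdots q\,s)$ is a subobject of the first of these. The object $B(s\,q\cdots q\,s)$ is a quotient of the second. So both vanish. The short exact sequence
$$B(s\,q\cdots q\,s)\to B(w\,q\cdots q\,s)\to B(q\,q\cdots q\,s)$$
now forces $Y=0$, a contradiction. ∎

Theorem 5.4 and Propositions 6.1 and 6.2 prove the first four rows of Theorem B.

## 7. Categories that are not weakly idempotent complete

By the Gabriel–Quillen theorem [B, Thm. A.1], we may regard $\mathcal E$ as a full, replete, extension-closed subcategory of an abelian category $\mathcal A$, with the induced exact structure. A sequence in $\mathcal E$ is then exact if and only if it is exact in $\mathcal A$ and the images of all its maps lie in $\mathcal E$.

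A *break* of $x\in\Pi_M$ is an index $j<k$ with $b_j<a_{j+1}$. Call $x$ *tight* if $a_j<b_j$ for all $j$ and $x$ has at most one break. Write $|x|$ for the set of entries of $x$.

**Lemma 7.1.** *Under the equivalence $W_M(\mathcal A)\simeq S_M^{\langle k\rangle}(\mathcal A)$, the full subcategory $S_M^{\langle k\rangle}(\mathcal E)$ corresponds to those $B$ with $B(x)\in\mathcal E$ for all tight $x$.*

*Proof.* Let $A$ correspond to $B$. The values of $B$ at tight $x$ without a break are the values of $A$ on injective maps.

A tight $x$ with a break at $i$, where $1\le i\le k-1$, has distinct entries $\gamma_0<\dots<\gamma_{k+1}$. Every such pair $(\gamma,i)$ occurs. By (5.1) in blocks $i+1$ and $i$, there is a factorization
$$A(d_{i+1}\gamma)\twoheadrightarrow B(x)\rightarrowtail A(d_i\gamma).$$
So these $B(x)$ are the images of the inner maps in the sequence of $\gamma$. The images of the first and last maps are themselves values of $A$. For non-injective $\gamma$, all maps in the sequence are identities or zero. ∎

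Let $G\subset[n]$ be gapped. Suppose that $|G|\ge k+2$, or that $|G|=k+1$ and $0\notin G$. Then $W(\mathcal A)$ fills $([n],G)$, because it is lower $2k$-Segal and hence also lower $(2k+1)$-Segal. By Lemma 7.1, $S^{\langle k\rangle}(\mathcal E)$ fills $([n],G)$ if and only if the following holds.

> $(*)$ If $B\in W_n(\mathcal A)$ has $B(x)\in\mathcal E$ for all tight $x$ with $G\not\subseteq|x|$, then $B(x)\in\mathcal E$ for all tight $x$.

**Proposition 7.2.** *For every exact category $\mathcal E$, the construction $S^{\langle k\rangle}(\mathcal E)$ is lower $(2k+3)$-Segal. Moreover, $S^{\langle3\rangle}(\mathcal E)$ is lower $7$-Segal.*

*Proof.* The first statement concerns sets $G$ of size $k+3$. A tight $x$ has at most $k+2$ distinct entries, so $(*)$ holds trivially.

The second statement concerns $G=\{g_0<\dots<g_4\}$. The only tight $x$ with $G\subseteq|x|$ are
$$(g_0,g_1|g_2,g_3|g_3,g_4)\qquad\text{and}\qquad(g_0,g_1|g_1,g_2|g_3,g_4).$$
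In the first case choose $h$ with $g_0<h<g_1$, which is possible since $G$ is gapped. By (5.1), $B(x)$ is an extension of $B(h,g_1|g_2,g_3|g_3,g_4)$ by $B(g_0,h|g_2,g_3|g_3,g_4)$. Both indices are tight and miss an element of $G$. Hence $B(x)\in\mathcal E$. In the second case, subdivide the last block in the same way. ∎

**Proposition 7.3.** *Suppose that $\mathcal E$ is not WIC. Then $S^{\langle3\rangle}(\mathcal E)$ is not upper $7$-Segal. For $k\ge4$, $S^{\langle k\rangle}(\mathcal E)$ is not upper $(2k+3)$-Segal.*

*Proof.* Take a split epimorphism in $\mathcal E$ that has no kernel in $\mathcal E$. Let $Y$ be its target and $P$ its kernel in $\mathcal A$. Then $P\notin\mathcal E$, while $Y$ and $P\oplus Y$ lie in $\mathcal E$.

For $k=3$, put $n=8$ and
$$x^*=(0,1|3,5|5,7),\qquad e^*=(1,4,7).$$
For $k\ge4$, put $n=2k+4$ and
$$x^*=(1,3|3,5|7,9|9,11|\dots|2k+1,2k+3),$$
with $(e^*_1,e^*_2,e^*_3)=(2,5,8)$ and $e^*_j=2j+3$ for $j\ge4$.

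In both cases let $G$ be the set of odd numbers in $[n]$. Then $G\subseteq|x^*|$ and $e^*\in\operatorname{Box}(x^*)$. The element $x^*$ is tight with exactly one break $i$, where $i=1$ for $k=3$ and $i=2$ for $k\ge4$. Moreover,
$$e_1^*=a_1^*+1,\qquad e_i^*=b_i^*,\qquad e_{i+1}^*=a_{i+1}^*+1,\qquad e_k^*=b_k^*.\tag{7.1}$$

Define
$$B=P[e^*]\oplus\bigoplus_{e\notin\operatorname{Box}(x^*)}Y[e]\ \in\ W_n(\mathcal A),$$
where $e$ runs over strictly increasing $k$-tuples in $\{1,\dots,n\}$. Then $B(x^*)=P\notin\mathcal E$. We claim that $x^*$ is the only tight element with value outside $\mathcal E$.

Let $x$ be tight with $B(x)\notin\mathcal E$. All powers of $Y$ lie in $\mathcal E$, and so does $P\oplus Y^t$ for $t\ge1$. Therefore $e^*\in\operatorname{Box}(x)\subseteq\operatorname{Box}(x^*)$. That is,
$$a_j^*\le a_j<e_j^*\le b_j\le b_j^*\qquad\text{for all }j.$$
By (7.1), the entries $a_1,b_i,a_{i+1},b_k$ agree with those of $x^*$. In particular $x$ has a break at $i$, and so it has no other break. For $j<k$ with $j\ne i$, the inequalities
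$$b_j\le b_j^*=a_{j+1}^*\le a_{j+1}$$
must then be equalities. Hence $x=x^*$.

So $B$ violates $(*)$, and $([n],G)$ is not filled. This is a failure of the upper $(n-1)$-Segal condition. ∎

An object that is lower but not upper $d$-Segal has $(\ell,u)=(d,d+1)$. Propositions 7.2 and 7.3 therefore give the last two rows of the table. This completes the proof of Theorem B. ∎
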